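\documentclass[12pt]{article}

\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{times}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\calM}{{\mathcal{M}}}
\newcommand{\gsucceq}{\trianglerighteq}

\title{Group Strategyproof Pareto-Stable Matching with Indifferences
in Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
We consider two-sided matching markets in which agents on both sides may be
indifferent between partners. Domani\c{c}, Lam, and Plaxton gave a
Pareto-stable mechanism that is group strategyproof for one side and takes
$O(N^4)$ time on a stable marriage market with $N$ agents. We obtain the same
guarantees in $O(N^3)$ time. More generally, we take $O(mn)$ time on a college
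admissions market with $n$ students and preference lists of total length $m$,
whatever the capacities. The matching we find is Pareto-stable under all
responsive preferences of the colleges over groups of students. Our technique
is an auction whose salaries are ordinal labels. We also show that if
responsive preferences are combined with type-specific quotas, then even
finding a Pareto-optimal matching is NP-hard.
\end{abstract}
\end{titlepage}

\section{Introduction}

In the college admissions problem of Gale and Shapley~\cite{GS62}, students
rank colleges, colleges rank students, and each college has a limited number
of seats. Stable marriage is the case in which every college has one seat. If
all rankings are strict, student-proposing deferred acceptance finds a stable
matching in linear time. It is also \emph{group strategyproof for the
students}: no set of students can misreport so that all of them strictly
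gain~\cite{DF81}. A stable mechanism cannot give such incentives to both
sides~\cite{Rot82}, so strategyproofness will always refer to the students.

If the rankings contain ties, one can break the ties and run deferred
acceptance. The result is \emph{weakly stable}, in that no student and college
strictly prefer each other to what they have, but it may be Pareto-dominated.
Sotomayor~\cite{Sot11} proposed asking for a \emph{Pareto-stable} matching,
one that is weakly stable and also Pareto-optimal. We remark that
Pareto-optimality here counts the welfare of both sides. Polynomial-time
algorithms for finding such a matching were given by Erdil and
Ergin~\cite{EE17}, Chen and Ghosh~\cite{CG10}, and Kamiyama~\cite{Kam14},
without incentive guarantees.

Domani\c{c}, Lam, and Plaxton found the first strategyproof Pareto-stable
mechanism~\cite{DLP17a}. They then proved it group strategyproof~\cite{DLP17b}
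by embedding the market in the generalized assignment game of Demange and
Gale~\cite{DG85}. Their algorithm takes $O(N^4)$ time on a stable marriage
market with $N$ agents. It handles college admissions by turning each seat
into an agent, provided that the preferences of the colleges over groups are
minimally responsive or additive.

Two recent papers extend these guarantees. Igarashi et al.~\cite{IKK26} add a
fairness property for colleges that compare groups by stochastic dominance.
Kawase and Sato~\cite{KS26} allow any preference over groups that is
represented by a gross substitutes valuation, and give a strongly polynomial
algorithm that uses value oracles. In each round of their mechanism, a
tentative matching is selected lexicographically, first by the colleges in a
fixed order and then by the students in a fixed order. They note that in
one-to-one markets this is the algorithm of Igarashi et al. We are not aware
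of a bound below $O(N^4)$ for any strategyproof Pareto-stable mechanism.

In this paper, we give a group strategyproof Pareto-stable mechanism for
college admissions that runs in $O(mn)$ time, where $n$ is the number of
students and $m$ is the total length of the preference lists
(Theorem~\ref{thm:implementation}). For stable marriage, this is $O(N^3)$. The
bound does not depend on the capacities. As in~\cite{DLP17a,DLP17b}, lists may
be incomplete, and an agent may be indifferent between a partner and no
partner. We too select tentative matchings lexicographically, and we make no
claim to that rule. Our contributions are a fast way to maintain the selected
matching and a proof that it is efficient for every responsive preference.

\paragraph{Ordinal salaries.}

In the algorithm of~\cite{DLP17a}, a student proposes to a whole tier of
equally preferred colleges at once, and each proposal is answered by one step
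of the Hungarian method. There can be $\Theta(N^2)$ proposals, and a step can
cost $\Theta(N^2)$. We keep the tiers and the student priorities of that
algorithm, and we follow~\cite{DLP17b} in analyzing an associated market with
payments. Our payments, however, are only compared and never accumulated.
Roughly speaking, the salary of a student names the most important thing that
could be achieved if he gave up his seat. This may be a better student for a
particular college, the use of an empty seat, or, failing both, the rejection
of a particular low-priority student.

We compute the salaries by an auction in the style of~\cite{CK81,DGS86}. It
makes $O(m)$ searches for alternating paths, and a single search may examine
much of the market. The main point of the analysis is that each tier of each
student is examined by at most $4n$ searches (Lemma~\ref{lem:scans}). Charging
searches to monotone labels is an old idea~\cite{ES81}, and Kavitha et
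al.~\cite{KMMP07} used a charging scheme based on levels to find strongly
stable matchings in $O(mN)$ time. The salaries also serve as a certificate of
optimality (Lemma~\ref{lem:duality}). From it we derive Pareto-stability and
group strategyproofness directly, so no theorem about markets with transfers
is needed.

\paragraph{Responsive preferences.}

A ranking of individuals does not say whether a college prefers its first and
fourth choices to its second and third. Responsiveness~\cite{Rot85}, the usual
assumption on preferences over groups, leaves such comparisons free. The
minimally responsive preferences of~\cite{DLP17b} declare the two groups
incomparable, which rules out any Pareto improvement that trades one for the
other. Our mechanism reads only the rankings of individuals, yet its output is
Pareto-stable however these comparisons are resolved
(Theorem~\ref{thm:pareto}). The reason is a dominance property of the kind
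that Gale~\cite{Gal68} found for greedy choices in a matroid. This class of
preferences and that of Kawase and Sato are incomparable: theirs includes
nonresponsive preferences, while ours includes preferences with no gross
substitutes representation (App.~\ref{app:gs}).

\paragraph{Limitations.}

One would like a single theorem for both classes, and in particular for
responsive preferences subject to type-specific quotas. No polynomial-time
mechanism can cover that case unless $\mathrm{P}=\mathrm{NP}$, even without
stability or incentives (App.~\ref{app:quotas}). One would also like the
linear running time of deferred acceptance. We do not achieve this, and we do
not know whether $O(mn)$ is optimal. We show only that a truly subcubic
algorithm that maintains our equilibria as students arrive one by one would
detect triangles in truly subcubic time (App.~\ref{app:incremental}).

\paragraph{Organization of this paper.}

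Section~\ref{sec:market} defines the tiered-salary market and proves its
duality properties. Section~\ref{sec:college} associates such a market with a
college admissions market, and derives Pareto-stability and group
strategyproofness. Section~\ref{sec:implementation} gives the algorithm. The
appendices contain the three supplementary results mentioned above.

\section{Tiered-Salary Market} \label{sec:market}

A \emph{tiered-salary market} $\calM=(I,J,c,\pi,b,T)$ has a set $I$ of $n$
students and a set $J=\{1,\dots,h\}$ of colleges. The symbol $0$ stands for
having no partner, and the elements of $J\cup\{0\}$ are called \emph{options}.
The remaining data are as follows.
\begin{enumerate}
\item College $j$ has $c_j\ge 1$ seats. Option $0$ can take any number of
students.
\item Student $i$ has a \emph{priority} $\pi_i\in\{1,\dots,n\}$, and the
priorities are distinct.
\item College $j$ gives student $i$ a \emph{grade}
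$b_{i,j}\in\{-1,0,\dots,n\}$. An empty seat has grade $b_{0,j}=0$.
\item Student $i$ has \emph{tiers} $T_{i,1},\dots,T_{i,K_i}$. These are
disjoint nonempty sets of options, and the last one contains $0$.
\end{enumerate}
The \emph{ceiling} of college $j$ for grade $g$ is
\[
\sigma(j,g)=
\begin{cases}
(h-j)n+g & \text{if } 1\le g\le n,\\
0 & \text{if } g=0.
\end{cases}
\]
Thus $\sigma(j,g)$ is strictly increasing in $g$, and every positive ceiling
of a college exceeds all ceilings of all later colleges.

The \emph{terms} of college $j$ are an integer \emph{cutoff}
$\rho_j\in\{0,\dots,n\}$ and an integer \emph{marginal salary}
$p_j\le\sigma(j,\rho_j)$. Under these terms, its \emph{offer} for grade $g$ is
\[
o_j(g)=
\begin{cases}
\sigma(j,g) & \text{if } g>\rho_j,\\
p_j & \text{if } g=\rho_j,\\
-\infty & \text{if } g<\rho_j.
\end{cases}
\]
We write $o_{i,j}=o_j(b_{i,j})$ for the offer to student $i$, and we set
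$o_{i,0}=0$. The least offer that student $i$ will take is $-\pi_i$.

An \emph{outcome} $(t,\mu,\rho,p)$ consists of an index
$t_i\in\{1,\dots,K_i\}$ for each student, a partial function $\mu$ from
students to options, and terms for each college. Student $i$ is \emph{placed}
if $\mu(i)$ is defined, and $\mu(j)$ is the set of students placed at college
$j$. The outcome is \emph{consistent} if it satisfies the following
conditions.
\begin{enumerate}[(E1)]
\item If $i$ is placed, then $\mu(i)\in T_{i,t_i}$, $o_{i,\mu(i)}\ge-\pi_i$,
and $o_{i,\mu(i)}\ge o_{i,j}$ for all $j\in T_{i,t_i}$.
\item If $k<t_i$ and $j\in T_{i,k}$, then $o_{i,j}<-\pi_i$.
\item If $|\mu(j)|<c_j$, then $\rho_j=p_j=0$.
\end{enumerate}
An \emph{equilibrium} is a consistent outcome with $|\mu(j)|\le c_j$ for every
college $j$. It is \emph{complete} if all students are placed. By (E1) and
(E3), in an equilibrium
\begin{equation} \label{eq:cutoff}
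\text{every seat of college $j$, occupied or empty, has grade at least
$\rho_j$.}
\end{equation}

A \emph{run} is a finite sequence of equilibria that starts with $t_i=1$ for
all $i$ and ends with a complete equilibrium. We require that between
consecutive equilibria either $t$ is unchanged, or a single index $t_i$ grows
by one and student $i$ is unplaced in the later equilibrium.
Section~\ref{sec:implementation} shows that runs exist.

We next compare an equilibrium with other ways of using the same tiers. A
\emph{bid} is a pair $(i,k)$ with $1\le k\le K_i$, and a student--option pair
$(i,j)$ \emph{belongs} to it if $j\in T_{i,k}$. In a given equilibrium, the
bid $(i,k)$ is \emph{rejected} if $k<t_i$, and \emph{held} if $k=t_i$ and $i$
is placed. An \emph{assignment} of the equilibrium is a set $\nu$ of
student--option pairs that belong to distinct held or rejected bids, with at
most $c_j$ pairs at each college $j$. A student may occur in several pairs of
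$\nu$, through different bids. We identify $\mu$ with the assignment formed by
the pairs $(i,\mu(i))$.

The \emph{signature} of college $j$ under $\nu$ is the multiset of the grades
of its $c_j$ seats, including the empty ones. Let $q_\nu(j,g)$ be the number
of these seats with grade at least $g$, and let
$\pi(\nu)=\sum_{(i,j)\in\nu}\pi_i$.

\begin{lemma}[Duality] \label{lem:duality}
Let $\nu$ be an assignment of an equilibrium $(t,\mu,\rho,p)$.
\begin{enumerate}[(a)]
\item If colleges $1,\dots,j-1$ have the same signatures under $\nu$ as under
$\mu$, then $q_\nu(j,g)\le q_\mu(j,g)$ for $0\le g\le n$.
\item If all colleges have the same signatures under $\nu$ as under $\mu$,
then $\pi(\nu)\le\pi(\mu)-r$, where $r$ is the number of pairs of $\nu$ that
belong to rejected bids.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $g\le\rho_j$ we have $q_\mu(j,g)=c_j$ by~\eqref{eq:cutoff}. So let
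$g>\rho_j$, and call a pair $(i,j')$ \emph{high} if
$o_{i,j'}\ge\sigma(j,g)$. Since $\sigma(j,g)>0$, condition (E2) shows that
every high pair of $\nu$ belongs to a held bid. These pairs therefore have
distinct students, and by (E1) the pair of $\mu$ containing each such student
is also high. Hence $\nu$ has at most as many high pairs as $\mu$.

There are no high pairs at option $0$ or at colleges after $j$. At a college
before $j$, the number of high pairs is determined by the signature, because
the offer for grade $0$ is never positive. At college $j$, a pair is high
exactly when its grade is at least $g$. The inequality follows.

(b) For each college $j$, let $D_j$ be the sum of $\min\{o_j(g),0\}$ over the
grades $g$ in its common signature. It is finite by~\eqref{eq:cutoff}. The
terms that come from empty seats are nonpositive, and under $\mu$ they vanish
by (E3). Therefore
\begin{equation} \label{eq:payments}
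\sum_{(i,j)\in\nu}\min\{o_{i,j},0\}\ \ge\ \sum_{j\in J}D_j\ =\
\sum_{(i,j)\in\mu}\min\{o_{i,j},0\}.
\end{equation}
Define the \emph{surplus} of a pair $(i,j)$ as $\pi_i+\min\{o_{i,j},0\}$. A
pair that belongs to a rejected bid has surplus at most $-1$, by (E2) and
integrality. By (E1), every pair of $\mu$ has nonnegative surplus, and no pair
belonging to the same bid has a larger one. So the total surplus of $\nu$ is
at most that of $\mu$ minus $r$. Subtracting~\eqref{eq:payments} gives the
claim.
\end{proof}

The \emph{weight} $w(\nu)$ of an assignment is the vector
\[
\bigl(q_\nu(1,n),\dots,q_\nu(1,1),\ \dots,\ q_\nu(h,n),\dots,q_\nu(h,1),\
\pi(\nu)\bigr).
\]
Weights are compared lexicographically. Observe that $w(\nu)$ is a sum of one
vector for each pair in $\nu$, and that this vector does not depend on the
tiers.

\begin{lemma} \label{lem:weight}
Let $\nu$ be an assignment of an equilibrium $(t,\mu,\rho,p)$ in which no seat
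has grade $-1$. Then $w(\nu)\le w(\mu)$, and the inequality is strict if some
pair of $\nu$ belongs to a rejected bid.
\end{lemma}

\begin{proof}
Suppose that some signature differs, and let $j$ be the first college where
this happens. Since $q_\nu(j,0)=q_\mu(j,0)=c_j$, one of the inequalities in
Lemma~\ref{lem:duality}(a) is strict for some $g\ge1$. Hence $w(\nu)<w(\mu)$.
If no signature differs, apply Lemma~\ref{lem:duality}(b).
\end{proof}

\section{College Admissions with Indifferences} \label{sec:college}

A \emph{college admissions market} has students $I$, colleges $J$, and
capacities $c$ as above. Each student $i$ has a weak order $\succeq_i$ on
$J\cup\{0\}$, and each college $j$ has a weak order $\succeq_j$ on
$I\cup\{0\}$. The \emph{preference list} of an agent gives, in order and
grouped into ties, everything that the agent ranks at least as high as $0$,
including $0$ itself. We let $m$ be the total length of these lists, so
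$m\ge n+h$. A \emph{stable marriage market} is one with $c_j=1$ for all $j$.

A \emph{matching} is a function $\mu\colon I\to J\cup\{0\}$ with
$|\mu(j)|\le c_j$ for every college $j$. It is \emph{individually rational} if
$j\succeq_i0$ and $i\succeq_j0$ whenever $\mu(i)=j\in J$. A student $i$ and a
college $j$ form a \emph{strongly blocking pair} if $j\succ_i\mu(i)$ and
either $i\succ_ji'$ for some $i'\in\mu(j)$, or $i\succ_j0$ and $|\mu(j)|<c_j$.
An individually rational matching with no such pair is \emph{weakly stable}.

A \emph{group preference} of college $j$ is a reflexive and transitive
relation $\gsucceq_j$ on the sets of at most $c_j$ students. Write $S+x$ for
$S\cup\{x\}$ if $x$ is a student, and for $S$ if $x=0$. The group preference
is \emph{responsive} if, whenever $|S|<c_j$ and
$x,y\in(I\setminus S)\cup\{0\}$,
\[
S+x\ \gsucceq_j\ S+y \quad\text{if and only if}\quad x\succeq_jy.
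\]
We assume nothing else; in particular, $\gsucceq_j$ may or may not be total.
Given group preferences, we write $\mu'\succeq\mu$ if
$\mu'(i)\succeq_i\mu(i)$ for all students and $\mu'(j)\gsucceq_j\mu(j)$ for
all colleges. A matching $\mu$ is \emph{Pareto-optimal} if $\mu'\succeq\mu$
implies $\mu\succeq\mu'$, and \emph{Pareto-stable} if it is also weakly
stable.

A \emph{mechanism} maps each college admissions market to a matching. It is
\emph{group strategyproof} if there is no market in which a nonempty set of
students can change their reports so that each of them receives an option that
he strictly prefers under his original report.

\subsection{The Associated Tiered-Salary Market}

To obtain the \emph{associated tiered-salary market}, fix a numbering of the
colleges and priorities for the students, both independent of the reports of
the students. The tiers of student $i$ are the ties in his preference list,
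from best to worst. If $0\succ_ji$, we set $b_{i,j}=-1$. Otherwise, $b_{i,j}$
is the number of indifference classes of $\succeq_j$ that are strictly above
$0$ and weakly below $i$. Consequently, for $x,y\in I\cup\{0\}$ with
$b_{x,j}\ge0$, we have $x\succeq_jy$ exactly when $b_{x,j}\ge b_{y,j}$, and
$x\succ_jy$ exactly when $b_{x,j}>b_{y,j}$. The report of a student affects
only his own tiers.

\subsection{Pareto-Stability}

This subsection concerns complete equilibria of the associated market. We
first check that their matchings are weakly stable
(Lemma~\ref{lem:stability}). We then translate dominance of signatures into a
statement about responsive preferences (Lemma~\ref{lem:responsive}), and
combine it with duality (Theorem~\ref{thm:pareto}).

\begin{lemma}[Stability] \label{lem:stability}
If $(t,\mu,\rho,p)$ is a complete equilibrium of the associated market, then
$\mu$ is weakly stable.
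\end{lemma}

\begin{proof}
Every student is placed in one of his tiers, and every seat has a nonnegative
grade by~\eqref{eq:cutoff}. So $\mu$ is individually rational. Suppose that
$i$ and $j$ form a strongly blocking pair. Then $b_{i,j}$ exceeds the grade of
some seat of $j$, so $b_{i,j}>\rho_j$ and $o_{i,j}>0$. On the other hand,
$(i,j)$ belongs to a rejected bid, so $o_{i,j}<0$ by (E2).
\end{proof}

\begin{lemma} \label{lem:responsive}
Let $\gsucceq_j$ be responsive, and let $\mu$ and $\mu'$ be matchings such
that no seat of $j$ has grade $-1$ under $\mu$. Suppose that
$q_{\mu'}(j,g)\le q_\mu(j,g)$ for $0\le g\le n$. Then
$\mu(j)\gsucceq_j\mu'(j)$. If the two signatures of $j$ differ, then
$\mu'(j)\gsucceq_j\mu(j)$ does not hold.
\end{lemma}

\begin{proof}
Let $S=\mu(j)\cap\mu'(j)$ and $d=c_j-|S|$. Pad $\mu(j)\setminus S$ with copies
of $0$ to get a list $x_1,\dots,x_d$, sorted by nonincreasing grade. Obtain
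$y_1,\dots,y_d$ from $\mu'(j)\setminus S$ in the same way. Removing $S$ from
both sides preserves the assumed inequalities, so
$b_{x_\ell,j}\ge b_{y_\ell,j}$ for every $\ell$. Hence
$x_\ell\succeq_jy_\ell$, strictly if the grades differ.

Let $S_\ell=S+x_1+\dots+x_\ell+y_{\ell+1}+\dots+y_d$, so that $S_0=\mu'(j)$
and $S_d=\mu(j)$. Responsiveness gives $S_\ell\gsucceq_jS_{\ell-1}$ for each
$\ell$, and transitivity gives the first claim. If the signatures differ, then
$x_\ell\succ_jy_\ell$ for some $\ell$. In that case $S_0\gsucceq_jS_d$ would
imply $S_{\ell-1}\gsucceq_jS_0\gsucceq_jS_d\gsucceq_jS_\ell$, contrary to
responsiveness.
\end{proof}

\begin{theorem}[Pareto-stability] \label{thm:pareto}
If $(t,\mu,\rho,p)$ is a complete equilibrium of the associated market, then
$\mu$ is Pareto-stable for every choice of responsive group preferences.
\end{theorem}

\begin{proof}
In view of Lemma~\ref{lem:stability}, only Pareto-optimality is at issue. Let
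$\mu'\succeq\mu$. Each pair $(i,\mu'(i))$ belongs to a held or rejected bid,
so $\mu'$ is an assignment of the equilibrium.

Suppose that some college has different signatures under $\mu$ and $\mu'$, and
let $j$ be the first one. Lemmas~\ref{lem:duality}(a)
and~\ref{lem:responsive} then contradict $\mu'(j)\gsucceq_j\mu(j)$. So all
signatures agree, and Lemma~\ref{lem:responsive} gives
$\mu(j)\gsucceq_j\mu'(j)$ for every college $j$.

Both matchings have one pair for each student, so $\pi(\mu')=\pi(\mu)$. By
Lemma~\ref{lem:duality}(b), no pair of $\mu'$ belongs to a rejected bid. Thus
every student is indifferent between the two matchings, and $\mu\succeq\mu'$.
\end{proof}

\subsection{Group Strategyproofness}

We now pass from single equilibria to runs. As in the classical proof of the
blocking lemma~\cite{GS85}, we stop the truthful run at the moment when the
last would-be gainer is turned away. An exchange along an alternating path
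then contradicts Lemma~\ref{lem:weight}.

\begin{theorem}[Group strategyproofness] \label{thm:strategyproof}
A mechanism that always returns the final matching of a run of the associated
market is group strategyproof.
\end{theorem}

\begin{proof}
Suppose that a coalition has a profitable misreport. Let the truthful run end
with indices $t^*$ and matching $\mu^*$. Let the run for the misreport end in
the equilibrium $E'$, with indices $t'$ and matching $\mu'$. Put
\[
S=\{i\in I:\mu'(i)\succ_i\mu^*(i)\},
\]
where $\succ_i$ is the true preference. The set $S$ contains the coalition. A
student $i\notin S$ therefore has the same tiers in both markets, and
$t^*_i\le t'_i$. For $i\in S$, the option $\mu'(i)$ lies in a true tier
$T_{i,k_i}$ with $k_i<t^*_i$.

Let $E=(t,\mu,\rho,p)$ be the first equilibrium of the truthful run with
$t_i>k_i$ for all $i\in S$. It is not the initial equilibrium, so the index of
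some student in $S$ has just grown, and that student is unplaced. Hence
\begin{equation} \label{eq:fewer}
\text{fewer than $|S|$ students of $S$ are placed in $E$.}
\end{equation}
For $i\notin S$ we have $t_i\le t^*_i\le t'_i$. Call a student
\emph{passable} if $i\notin S$ and $t_i=t'_i$.

Give option $0$ a supply of $n$ seats. For each of $\mu$ and $\mu'$, put the
students at each option into distinct seats of that option. Let $f(i)$ be the
student who occupies under $\mu$ the seat that $i$ occupies under $\mu'$, if
there is one. The partial function $f$ is injective. From each $i_0\in S$,
follow the walk $i_1=f(i_0)$, $i_2=f(i_1),\dots$, until it reaches a seat that
is empty under $\mu$ or a student who is not passable. Since $f$ is injective
and no starting student is passable, each walk is finite, and no two walks end
at the same student. By~\eqref{eq:fewer}, some walk does not end at a student
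of $S$. This walk ends either at an empty seat or at a student $i\notin S$
with $t_i<t'_i$.

Let $P$ and $P'$ be the sets of pairs of $\mu$ and $\mu'$, respectively, that
occupy the seats on this walk. Exchange them, forming
\[
\nu=(\mu\setminus P)\cup P'
\qquad\text{and}\qquad
\nu'=(\mu'\setminus P')\cup P.
\]
Both sets respect the capacities. A passable student on the walk has one pair
in $P$ and one in $P'$, and they belong to the same bid, which is held in both
$E$ and $E'$. The only other pair in $P'$ is $(i_0,\mu'(i_0))$, which belongs
to a bid rejected in $E$. The only other pair in $P$, if there is one, is that
of the final student, which belongs to a bid rejected in $E'$.

It follows that $\nu$ is an assignment of $E$ that uses a rejected bid, and
that $\nu'$ is an assignment of $E'$. Neither has a seat of grade $-1$.
Lemma~\ref{lem:weight} gives $w(\nu)<w(\mu)$ and $w(\nu')\le w(\mu')$. But the
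weight of a pair is the same in the two markets, so
$w(\nu)+w(\nu')=w(\mu)+w(\mu')$. This is a contradiction.
\end{proof}

\section{Efficient Implementation} \label{sec:implementation}

It remains to compute a run. We describe the algorithm, prove that it
maintains consistency (Lemma~\ref{lem:invariant}), and then bound its running
time (Lemmas~\ref{lem:count} to~\ref{lem:scans}). Time is measured on a RAM
with words of $O(\log m)$ bits.

\subsection{The Algorithm}

A college $j$ is \emph{full} if $|\mu(j)|\ge c_j$, and \emph{overfull} if
$|\mu(j)|>c_j$. A student $i\in\mu(j)$ is \emph{marginal} if
$b_{i,j}=\rho_j$. Each marginal student $i$ of a full college $j$ contributes
the following \emph{arcs} and \emph{exits} at $j$.
\begin{itemize}
\item For each full college $j'\ne j$ in $T_{i,t_i}$ with
$b_{i,j'}=\rho_{j'}$, there is an arc from $j$ to $j'$, labeled $i$.
\item For each remaining option $j'\ne j$ in $T_{i,t_i}$ with
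$o_{i,j'}>-\infty$, there is a \emph{move exit} with \emph{target} $j'$ and
\emph{value} $o_{i,j'}$. Taking this exit sets $\mu(i)=j'$.
\item There is one \emph{rejection exit}, of value $-\pi_i$. Taking it makes
$i$ unplaced and increments $t_i$.
\end{itemize}
In a consistent outcome, move exits have nonnegative values by (E3), while
rejection exits have distinct negative values. Moreover, (E1) implies that
\begin{equation} \label{eq:monotone}
p_j\ge p_{j'}\text{ for every arc from $j$ to $j'$, and every exit at $j$ has
value at most $p_j$.}
\end{equation}

Initially all students are unplaced, $t_i=1$ for all $i$, and $\rho_j=p_j=0$
for all $j$. As long as some student $i$ is unplaced, the \emph{main loop}
picks an option $j\in T_{i,t_i}$ with the largest offer $o_{i,j}$. If
$o_{i,j}<-\pi_i$, it increments $t_i$. Otherwise it sets $\mu(i)=j$, and then,
as long as some college $j_0$ is overfull, it performs the following
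\emph{search} from $j_0$.
\begin{enumerate}[(S1)]
\item If $j_0$ has no marginal student, set $\rho_{j_0}$ to the least grade of
its students, and set $p_{j_0}=\sigma(j_0,\rho_{j_0})$.
\item Let $v$ be the largest value of an exit at a college reachable from
$j_0$ along arcs. Let $R$ be the set of reachable colleges $j$ with
$p_j\ge v$.
\item Choose a simple path from $j_0$ to a college with an exit of value $v$.
Move the student labeling each arc of the path to the head of that arc, and
take the exit.
\item For all $j\in R$, set $p_j=\bar v$, where $\bar v=v$ if $v\ge0$ and
$\bar v=v-1$ if $v<0$.
\end{enumerate}
After (S1), college $j_0$ has a marginal student and hence an exit, so $v$ is
well defined. We call $v$ the \emph{value} of the search. The search
\emph{scans} the bid $(i,t_i)$ of each student $i$ who, at step (S2), is
marginal at a college in $R$.

\subsection{Correctness}

\begin{lemma} \label{lem:invariant}
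The following statements hold throughout the algorithm.
\begin{enumerate}[(a)]
\item Before and after each search and each iteration of the main loop, the
outcome is consistent and the total excess over the capacities is at most one.
\item Offers never increase, cutoffs never decrease, and a full college
remains full.
\item If a search scans the bid $(i,k)$, then afterward
$o_{i,j}\le\bar v$ for all $j\in T_{i,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The initial outcome is consistent. The main loop preserves consistency when it
places a student or increments an index. In the latter case the tier does not
contain $0$, so the new index is at most $K_i$.

Consider a search. If (S1) changes the terms of $j_0$, then it raises the
cutoff. The offers for grades at or above the new cutoff stay the same, and
the others become $-\infty$. No student of $j_0$ is affected, so the outcome
remains consistent.

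By~\eqref{eq:monotone}, the path in (S3) lies in $R$. If the chosen exit has a
full college $j'$ as its target, then $v>\sigma(j',\rho_{j'})\ge p_{j'}$.
Hence the target of the chosen exit, if it has one, is never in $R$. In (S3),
college $j_0$ loses a student, the other colleges on the path keep their
numbers, and only the target gains one. Step (S4) can only lower marginal
salaries, and only those of full colleges. This proves (b) and the bound on
the excess. It also shows that (E3) is preserved, as is (E2) for the bids that
were already rejected.

To prove (c), let $i$ be marginal at $j\in R$ in step (S2), and consider an
option in his tier with a finite offer. College $j$ itself offers $\bar v$
after the search. The head of an arc from $j$ is reachable, so it either lies
in $R$ and offers $\bar v$, or has marginal salary at most $v-1\le\bar v$. The
target of a move exit at $j$ offers at most $v$. Such an exit can exist only
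if $v\ge0$, and then $\bar v=v$.

It remains to check (E1), and (E2) for a newly rejected bid. Again let $i$ be
a student whose bid is scanned. If he takes his rejection exit, then
$\bar v=-\pi_i-1$, so (c) gives (E2). His tier cannot contain $0$, so his new
index is at most $K_i$. Otherwise, he ends the search with an offer of exactly
$\bar v$, since he is either marginal at a college in $R$ or has taken a move
exit of value $v=\bar v$. By (c), this is a best offer in his tier. Also
$-\pi_i\le v$ by the choice of $v$. If $v<0$, this inequality is strict,
because $v$ is the value of the rejection exit of a different student. Hence
$-\pi_i\le\bar v$, and (E1) holds for $i$. Every other placed student keeps
his option and its offer, so (E1) holds for him by (b).
\end{proof}

\subsection{Running Time}

We distinguish three kinds of search. A search is a \emph{rejection} if it
takes a rejection exit, an \emph{upgrade} if it takes a move exit whose target
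is a full college, and a \emph{filling} otherwise.

\begin{lemma} \label{lem:count}
There are at most $m$ rejections, at most $n$ fillings, and at most $m$
upgrades. No two upgrades move the same student to the same college through
their exits. The main loop has at most $m$ iterations.
\end{lemma}

\begin{proof}
An upgrade moves a student $i$ to a college $j$ on his list with
$b_{i,j}>\rho_j$. He can leave $j$ only while he is marginal there, and from
then on $\rho_j\ge b_{i,j}$. So the pair $(i,j)$ is used by at most one
upgrade, and there are at most $m$ upgrades.

A rejection or a filling leaves no college overfull, and so ends its iteration
of the main loop. Each iteration either increments one index and leaves the
number of placed students unchanged, or increases that number by one and
changes no index. There are at most $\sum_i(K_i-1)$ iterations of the first
type, which include those with a rejection. There are at most $n$ of the
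second type, which include those with a filling. Finally,
$\sum_i K_i\le m$.
\end{proof}

\begin{lemma} \label{lem:search}
A search can be performed in time $O(n+\sum|T_{i,k}|)$, where the sum is over
the bids $(i,k)$ that it scans.
\end{lemma}

\begin{proof}
There are at most $n$ full colleges. We keep them in a list sorted by
nonincreasing marginal salary, and we keep a list of the students at each
college. Step (S1) takes $O(n)$ time, including the repositioning of $j_0$ and
the insertion of a college that has just become full.

For (S2), mark $j_0$, and let $u=-\infty$ record the best exit value seen so
far. Go through the groups of colleges with equal marginal salary, from
highest to lowest, and stop at the first group whose salary is below $u$.
Within a group, keep a queue of the marked colleges and process each of them
once. To process a college, go through the tiers of its marginal students,
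update $u$, and mark the heads of the arcs, remembering the arc by which each
college was first marked.

By~\eqref{eq:monotone}, arcs never lead to an earlier group. So when a group
is finished, all of its reachable colleges have been processed. Also
by~\eqref{eq:monotone}, the exits in the groups that are not processed have
values below the final $u$. Hence the final $u$ equals $v$, and every college
in $R$ is processed. Conversely, when work on a group begins, $u$ is at most
its salary, and no exit found later has a larger value than that salary. So
only colleges in $R$ are processed.

Finding the marginal students of these colleges takes $O(n)$ time in total.
The remembered arcs give the path for (S3). In (S4), all colleges in $R$
receive the same salary, so the sorted list can be repaired in $O(n)$ time.
\end{proof}

\begin{lemma} \label{lem:scans}
Each bid is scanned by at most $4n$ searches.
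\end{lemma}

\begin{proof}
Fix a bid $(i,k)$, and consider the searches that scan it, in chronological
order. At step (S2) of such a search, student $i$ has an offer of at least $v$
in this tier. After the search, all his offers in the tier are at most
$\bar v$, and they never rise again (Lemma~\ref{lem:invariant}). Thus the
values of these searches are nonincreasing, and a negative value is never
repeated. Rejections have values in $\{-n,\dots,-1\}$, so at most $n$ of the
searches are rejections. At most $n$ are fillings, by Lemma~\ref{lem:count}.

Now fix a college $j$, and suppose that $a\ge1$ of the searches are upgrades
with target $j$. Let their exits move the students $i_1,\dots,i_a$, in this
order. These students are distinct by Lemma~\ref{lem:count}. The values
$\sigma(j,b_{i_\ell,j})$ are nonincreasing, so
\[
b_{i_1,j}\ge\dots\ge b_{i_a,j}.
\]
At the last of these upgrades we have $\rho_j<b_{i_a,j}$. Since cutoffs never
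decrease, none of $i_1,\dots,i_{a-1}$ has been marginal since his upgrade, and
so all of them are still at $j$. At that moment $j$ has exactly $c_j$
students. Therefore $a\le c_j+1\le2c_j$.

The target of an upgrade is full, and it stays full until the end. The
capacities of the colleges that are full at the end sum to at most $n$. Hence
at most $2n$ of the searches are upgrades.
\end{proof}

\begin{theorem} \label{thm:implementation}
There is a deterministic group strategyproof mechanism for college admissions
with indifferences that runs in $O(mn)$ time and whose output is Pareto-stable
for every choice of responsive group preferences. On a stable marriage market
with $N$ agents, it runs in $O(N^3)$ time.
\end{theorem}

\begin{proof}
The algorithm terminates by Lemma~\ref{lem:count}. By
Lemma~\ref{lem:invariant}, the outcomes between iterations of the main loop
are equilibria. An iteration increments at most one index, and if it does, it
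leaves that student unplaced. So these equilibria form a run, and
Theorems~\ref{thm:pareto} and~\ref{thm:strategyproof} apply.

Using bucket sort, we can compute the grades and attach them to the entries of
the tiers in $O(m)$ time. An offer can then be evaluated in constant time. The
main loop examines each bid at most once, because a placed student becomes
unplaced only when his index grows. This takes $O(m)$ time in all. By
Lemmas~\ref{lem:count} to~\ref{lem:scans}, the searches take time
\[
O\Bigl((2m+n)\,n+4n\sum_{i\in I}\sum_{k=1}^{K_i}|T_{i,k}|\Bigr)=O(mn).
\]
With $N$ agents we have $n\le N$ and $m=O(N^2)$.
\end{proof}

\appendix

\section{Responsiveness and Gross Substitutes} \label{app:gs}

This appendix shows that Theorem~\ref{thm:implementation} covers preferences
outside the class treated in~\cite{KS26}. We use two known facts. First, a
gross substitutes valuation $u$ satisfies the exchange axiom within sets of
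equal size~\cite{MS18}. In particular, for distinct students $x,y,z,z'$,
\[
u(\{x,y\})+u(\{z,z'\})\le
\max\bigl\{u(\{x,z\})+u(\{y,z'\}),\ u(\{x,z'\})+u(\{y,z\})\bigr\}.
\]
Second, a finite metric that satisfies this four-point condition is the
distance between the leaves of a tree with nonnegative edge
lengths~\cite{Bun74}.

\begin{proposition}
For all large $n$, a college with two seats has a total responsive group
preference that no gross substitutes valuation represents.
\end{proposition}

\begin{proof}
Number the students $1,\dots,n$. Value a set $S$ at
$\sum_{i\in S}i+\varepsilon(S)$, where $\varepsilon(S)\in[0,1)$ is arbitrary
if $|S|=2$ and is zero otherwise. Each such valuation is responsive to the
ranking $n\succ\dots\succ1\succ0$. The pairs with a given sum can be put in
any strict order, and there are $\Omega(n)$ sums with $\Omega(n)$ pairs each.
This gives $2^{\Omega(n^2\log n)}$ different orders on the pairs.

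A gross substitutes valuation that represents one of these preferences is
finite on pairs, since every pair is preferred to the empty set. After a large
constant is added, its values on pairs form a metric that satisfies the
four-point condition. So they are the leaf distances in a tree, which we may
take to be binary by allowing edges of length zero. There are $n^{O(n)}$
binary trees with $n$ labeled leaves. For each of them, the order on the pairs
is determined by the signs of $O(n^4)$ linear forms in the $2n-3$ edge
lengths, and there are $n^{O(n)}$ such sign patterns. Thus only
$2^{O(n\log n)}$ orders are representable.
\end{proof}

\section{Type-Specific Quotas} \label{app:quotas}

Suppose that each college divides the students into types and may admit at
most one student of each type. Its group preference is defined on the sets
that obey these quotas, and responsiveness is required whenever both sets
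being compared do so. If the preferences are additive, the theorem of Kawase
and Sato~\cite{KS26} applies. We show that responsiveness alone is not enough
for an efficient algorithm.

\begin{proposition}
With type-specific quotas and responsive group preferences given by
polynomial-time computable utilities, finding a Pareto-optimal matching is
NP-hard, even with two colleges.
\end{proposition}

\begin{proof}
Let $\varphi$ be a Boolean formula in variables $1,\dots,d$. For each of the
two colleges and each variable $x$, create a \emph{block} of four students,
labeled $1,2,3,4$ and \emph{owned} by that college. All students are
indifferent between the colleges and prefer both to $0$. Within a block, the
types of the owner are $\{1,3\}$ and $\{2,4\}$, and those of the other college
are $\{1,2\}$ and $\{3,4\}$. So each college can admit at most two students
per block, and $4d$ in all. All four students of a block are matched exactly
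when one college gets $\{1,4\}$ and the other gets $\{2,3\}$.

A set \emph{encodes} a truth assignment for college $j$ if it meets each block
owned by $j$ in $\{1,4\}$ (true) or $\{2,3\}$ (false). The student with label
$\ell$ in a block for variable $x$ has score $4(x-1)+\ell$ for the owner, and
score $0$ for the other college. The utility of a college for a set $S$ is
$20d^2|S|$, plus the total score of $S$, plus a bonus of $1/2$ if $S$ encodes
a satisfying assignment of $\varphi$. The positive scores of a college are
distinct integers, and its bonus does not depend on students of score $0$.
Hence the utility is responsive to the ranking by score, with all students
above $0$. Also, a larger set is always strictly better than a smaller one.

Suppose that $\varphi$ is satisfiable, and let $\mu$ be Pareto-optimal. Some
college has $4d$ students, since otherwise any matching that matches every
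student would dominate $\mu$. By symmetry, let it be college $2$. Reassign the
blocks owned by college $1$ so that all their students are matched and college
$1$ encodes a satisfying assignment. No student is hurt. College $2$ is
indifferent, because it still has two students of score $0$ from each of these
blocks. If college $1$ had fewer than two students in one of these blocks, it
strictly gains. Otherwise $\mu(1)$ already encoded some assignment, the total
score is unchanged, and college $1$ strictly gains unless it already had the
bonus. Therefore $\mu(1)$ encodes a satisfying assignment. Thus satisfiability
can be decided from any Pareto-optimal matching.
\end{proof}

\section{Incremental Computation} \label{app:incremental}

The main loop of Sect.~\ref{sec:implementation} may choose any unplaced
student. So if the students arrive one at a time and reveal their tiers on
arrival, the algorithm can produce, after each arrival, an equilibrium in
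which exactly the students present are placed. The total time is still
$O(mn)$. The next proposition shows that solving this incremental problem in
$O(N^{3-\epsilon})$ total time, for some $0<\epsilon\le1$, would detect
triangles within the same bound. The algorithms we know of that detect
triangles so quickly rely on fast matrix multiplication; see~\cite{VW18}. The
proposition gives no lower bound for computing the final matching alone.

\begin{proposition}
Given a graph with vertices $1,\dots,d$, none of them isolated, one can
construct in $O(d^2)$ time a tiered-salary market with $8d$ agents and an
order of arrival with the following property. For each vertex $x$ there is a
student $\delta_x$ such that, in any equilibrium that places exactly the
students arriving no later than $\delta_x$, this student is at a college if
and only if $x$ lies on a triangle.
\end{proposition}

\begin{proof}
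For each vertex $x$, create colleges $A_x,B_x,C_x$ with one seat each, and
students $\alpha_x,\beta_x,\gamma_x,\delta_x,\eta_x$. Writing $y\sim x$ for
adjacency, the first tiers are
\begin{align*}
\alpha_x&\colon\ \{A_x\}\cup\{B_y:y\sim x\}, &
\beta_x&\colon\ \{B_x\}\cup\{C_y:y\sim x\},\\
\delta_x&\colon\ \{A_y:y\sim x\}, &
\gamma_x,\eta_x&\colon\ \{C_x\}.
\end{align*}
Every second tier is $\{0\}$. All students have grade $1$, except that $C_x$
gives $\eta_x$ grade $2$. Student $\gamma_x$ has priority $2x-1$, student
$\delta_x$ has priority $2x$, and the others have priorities above $2d$. The
students $\alpha_x,\beta_x,\gamma_x$ arrive first, followed by
$\delta_1,\eta_1,\delta_2,\eta_2,\dots$.

Consider an equilibrium just after $\delta_x$ arrives, and let $\nu$ be the
set of its pairs at colleges. Any matching of students present to colleges in
their first tiers, together with the pairs of the equilibrium at option $0$,
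is an assignment. By Lemma~\ref{lem:weight}, $\nu$ has maximum weight among
such matchings. One such matching, $\nu_0$, puts $\alpha_y$ at $A_y$ and
$\beta_y$ at $B_y$ for all $y$, puts $\eta_y$ at $C_y$ for $y<x$, and puts
$\gamma_y$ at $C_y$ for $y\ge x$. It gives every college the best grade
available, so $\nu$ does too. Hence $\nu$ puts $\eta_y$ at $C_y$ for $y<x$ and
fills all other colleges.

The candidates for those other seats are all $\alpha_y$ and $\beta_y$, the
$\gamma_y$ with $y\ge x$, and the $\delta_y$ with $y\le x$. Among sets of
candidates of the required size, the one of largest total priority consists of
all $\alpha_y$ and $\beta_y$, the $\gamma_y$ with $y>x$, and $\delta_x$. The
unique second best has $\gamma_x$ in place of $\delta_x$, and $\nu_0$ matches
it. So $\delta_x$ is at a college exactly when the best set can be matched.

In a matching of the best set, $\delta_x$ takes some $A_y$ with $y\sim x$.
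Then $\alpha_y$ must take some $B_z$ with $z\sim y$, and $\beta_z$ must take
$C_x$, so $z\sim x$. Conversely, given a triangle $x,y,z$, making these three
moves in $\nu_0$ and dropping $\gamma_x$ matches the best set.
\end{proof}

\end{document}
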